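\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ht}{\tilde{\mathrm{H}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
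\newcommand{\cW}{\mathcal{W}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\br}{{\boldsymbol{\rho}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dual}[1]{\widehat{\F_{#1}^{\times}}}

\title{On matrix Kloosterman sums with arbitrary phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelingher expressed twisted matrix Kloosterman sums through modified Hall--Littlewood polynomials. We extend his identity from the linear phase $\psi(\tr g)$ to all completely multiplicative functions of the characteristic polynomial, such as $\psi(\tr f(g))$. New terms appear, indexed by the roots of a star-shaped graph. For polynomial phases we deduce a bound at every invertible matrix, whose exponent and leading constant are optimal at every semisimple one.
\end{abstract}
\maketitle

\section{Introduction}

A Kloosterman sum is a multiplicative convolution of additive characters. The theory of Deligne and Katz treats convolutions of more general functions, such as $\psi(f(t))$ for a polynomial $f$, on the same footing \cite[Chapter 5]{Katz}. For matrix Kloosterman sums, the known exact formulas rely on the linearity of the phase. In this paper we remove that restriction.

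Let $\F$ be a field with $q$ elements, $\F_r\subset\Fb$ its extension of degree $r$, and $\psi$ a non-trivial additive character of $\F$. A \emph{phase} is a completely multiplicative function $\phi$, with values in $\C$ and $\phi(1)=1$, on the monic polynomials in $\F[T]$ with non-zero constant term. For an automorphism $g$ of a finite-dimensional $\F$-vector space we write $\phi(g)=\phi(\det(T-g))$. Examples are the \emph{polynomial phases}
\[
\phi(g)=\alpha(\det g)\,\psi(\tr f(g)),
\]
where $\alpha$ is a character of $\F^\times$ and $f\in\F[T]$. One may also let $f$ be a rational function, or insert factors such as $\beta(\det(1-g))$, extending by zero where these are undefined. Given $k\ge2$ phases $\phi=(\phi_1,\dots,\phi_k)$ and $x\in\GL_n(\F)$, put
\[
\Kl(\phi,x)=\sum_{\substack{g_1,\dots,g_k\in\GL_n(\F)\\ g_1\cdots g_k=x}}\phi_1(g_1)\cdots\phi_k(g_k).
\]

Erd\'elyi and T\'oth \cite{ET}, and then Erd\'elyi, Sawin and T\'oth \cite{EST}, studied the case $k=2$, $\phi_i(g)=\psi(\tr g)$. Zelingher \cite[Theorem 1.2]{Z1} evaluated the sum for $\phi_i(g)=\alpha_i(\det g)\psi(\tr g)$. Combined with the multiplicativity theorem of \cite{CZ}, his result reads
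\begin{equation}\label{eq:zel}
\Kl(\phi,x)=(-1)^{(k-1)n}q^{(k-1)\binom n2}\prod_{[\xi]}\Ht_{\mu(\xi)}(\omega_{\xi,1},\dots,\omega_{\xi,k};q^{\deg\xi}).
\end{equation}
Here $[\xi]$ runs over the Frobenius orbits of eigenvalues of $x$, the partition $\mu(\xi)$ lists the sizes of the Jordan blocks at $\xi$, $\Ht_\mu$ is the modified Hall--Littlewood polynomial, and the $\omega_{\xi,i}$ are the Frobenius eigenvalues of a Kloosterman sheaf at $\xi$. He later extended \eqref{eq:zel} to exotic Kloosterman sums \cite{Z2}. Laumon and Letellier \cite{LL} give a related formula for Braverman--Kazhdan kernels, and Guo, Lin and Tang \cite{GLT} apply \eqref{eq:zel} to a counting problem of Wan. In all these works the convolution operator acts on an irreducible representation by a scalar that depends only on its Lusztig series, as in Kondo's theorem \cite{Kondo}. This fails already for $\psi(\tr g^2)$ with $q$ odd. Non-linear phases occur in \cite{GR,Wan}, in sums over one matrix on which at most the determinant is prescribed.

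Our formulas involve numbers $C_r(\rho,t)$, indexed by a partition $\rho$ and an element $t\in\F_r^\times$ and defined in \eqref{eq:C}. Each is an explicit linear combination of Kloosterman sums over commutative $\F_r$-algebras, with coefficients that do not depend on the phases. The simplest is
\[
C_r((1),t)=(-1)^{k-1}\sum_{\substack{t_1,\dots,t_k\in\F_r^\times\\ t_1\cdots t_k=t}}\phi_1(t_1)\cdots\phi_k(t_k),
\]
where $t_i$ acts on the $\F$-vector space $\F_r$ by multiplication. We first state the result for regular elliptic elements, that is, those with irreducible characteristic polynomial.

\begin{theorem}\label{thm:elliptic}
For arbitrary phases and any regular elliptic $x\in\GL_n(\F)$ with an eigenvalue $\xi$,
\[
\Kl(\phi,x)=(-1)^{(k-1)n}q^{(k-1)\binom n2}\sum_{rm=n}C_r\big((m),\Nm_{\F_n/\F_r}(\xi)\big).
\]
\end{theorem}

For linear phases only the term $m=1$ survives. This gives \cite[Theorem 1.1]{Z1}, which settled a conjecture of Erd\'elyi and T\'oth.

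For general $x$, take an infinite set of variables $X_\xi$ for each Frobenius orbit $[\xi]\subset\Fb^\times$, and let $\cS$ be the tensor product of the rings of symmetric functions over $\C$ in the $X_\xi$. For $u\in\F_r^\times$ let $\tilde p_r(u)$ be the power sum $p_{r/\deg u}(X_u)$. A \emph{Frobenius set} is a finite set $I$ with a permutation $\sigma$ and a map $u\colon I\to\Fb^\times$ such that $u(\sigma i)=u(i)^q$. Put $p_I=\prod_c\tilde p_{|c|}(u(i_c))$, where $c$ runs over the cycles of $\sigma$ and $i_c\in c$. As $I$ runs over isomorphism classes, the $p_I$ form a basis of $\cS$. Define a linear functional on $\cS$ by
\begin{equation}\label{eq:W}
\cW(p_I)=\sum_{P}\ \prod_{B\in P/\sigma}C_{r_B}\Big(\rho_B,\prod_{i\in B}u(i)\Big).
\end{equation}
Here $P$ runs over the set partitions of $I$ whose blocks are permuted by $\sigma$, and $B$ over representatives of the orbits of blocks. The integer $r_B$ is the size of the orbit of $B$, and $\rho_B$ is the cycle type of $\sigma^{r_B}$ on $B$.

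\begin{theorem}\label{thm:main}
For any finite field, arbitrary phases and any $x\in\GL_n(\F)$,
\[
\Kl(\phi,x)=(-1)^{(k-1)n}q^{(k-1)\binom n2}\,\cW\Big(\prod_{[\xi]}\Ht_{\mu(\xi)}(X_\xi;q^{\deg\xi})\Big).
\]
\end{theorem}

For linear phases only the partition into singletons contributes to \eqref{eq:W}. Then $\cW$ is evaluation at the $\omega_{\xi,i}$, and we recover \eqref{eq:zel}; see Corollary \ref{cor:product}.

The new terms change the size of the sum. Let $\phi_i(g)=\alpha_i(\det g)\psi(\tr f_i(g))$, where $d_i=\deg f_i\ge1$ is prime to $q$. Write $\Kl^{(r)}(\phi,x)$ for the same sum over $\GL_n(\F_r)$, with $\alpha_i$ and $\psi$ composed with the norm and the trace. In Section \ref{sec:exponent} we define combinatorially an exponent $e(x)\in\frac12\Z$ and an integer $N(x)\ge0$. They depend only on the $d_i$ and on the Jordan type of $x$ over $\Fb$.

\begin{theorem}\label{thm:bound}
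For such phases and any $x\in\GL_n(\F)$,
\[
|\Kl(\phi,x)|\le\big(N(x)+O(q^{-1/2})\big)q^{e(x)}
\quad\text{and}\quad
\limsup_{r\to\infty}\frac{|\Kl^{(r)}(\phi,x)|}{q^{re(x)}}=N(x).
\]
The implied constant depends only on $n$ and $(d_1,\dots,d_k)$. If $x$ is semisimple, then $N(x)\ge1$.
\end{theorem}

The exponent is governed by $\kappa=k-1-\sum_i1/d_i$. This number is negative exactly when at most one $d_i$ exceeds $1$, and zero exactly when the degrees are $2,2,1,\dots,1$. Let $\sq(m,d)$ be the least sum of squares of $d$ integers with sum $m$, and put
\[
R(m)=m\Big(\sum_{i=1}^k\frac1{d_i}\Big)\prod_{i=1}^k\binom{d_i}{m\bmod d_i}.
\]
Let $\pi=(\pi_j)$ list the parts of the conjugate partitions $\mu(\xi)'$, for all eigenvalues $\xi\in\Fb$ of $x$.

\begin{theorem}\label{thm:explicit}
Keep the assumptions of Theorem \ref{thm:bound}.
\begin{enumerate}
\item If $\kappa<0$, then for every $x$ we have $N(x)\ge1$ and
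\[
2e(x)=(k-1)n^2+\sum_j\big(\pi_j^2-\sq(\pi_j,R(1))\big).
\]
\item If $\kappa=0$ and $x$ is regular, then $2e(x)=(k-1)n^2+\lfloor n/2\rfloor$.
\item Let $\kappa>0$. Suppose that $x$ is regular, or that all its eigenspaces over $\Fb$ have dimension less than $\kappa n$ (which is automatic if $\kappa>1$). Then $N(x)=R(n)$ and
\[
2e(x)=2(k-1)n^2+1-\sum_{i=1}^k\sq(n,d_i).
\]
\item If $n\ge2$ and $x$ is regular, then the square-root bound $\Kl^{(r)}(\phi,x)=O(q^{r(k-1)n^2/2})$ holds as $r\to\infty$ if and only if at most one $d_i$ exceeds $1$.
\end{enumerate}
\end{theorem}

By (4), the product formula \eqref{eq:zel} cannot persist once two phases are non-linear. The exponent $e(x)$ depends only on $\pi$, that is, on the degrees of the invariant factors of $x$. Every $\pi$ comes from a semisimple matrix when $q>n$, so no bound in terms of these degrees has a smaller exponent. For $0\le\kappa\le1$ and non-semisimple $x$, however, $N(x)$ may vanish. For regular $x$ we then find the true order in Proposition \ref{prop:quadratic}. For non-regular $x$ with $N(x)=0$ we do not determine it.

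As in \cite{Z1}, the proof of Theorem \ref{thm:main} begins with Fourier inversion on $\GL_n(\F)$ and ends with orthogonality on $\F_r^\times$. As in \cite{Z2}, we use the characteristic map. The new step is to write the generating series of the sums as a product of specializations of the series of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV1}, and to apply orthogonality to its logarithm. The outcome is an analogue for exponential sums of Scognamiglio's formula \cite{Sco}, which expresses the $E$-series of non-generic character stacks through generic ones. For the bounds we write the series as a supertrace, and use the root system to show that all terms of the largest size have the same sign.

\section{Preliminaries}

We follow \cite{Mac} for symmetric functions. Thus $\chi^\lambda_\rho$ is a character value of a symmetric group, $z_\rho$ is the order of a centralizer, and $\mathfrak n(\mu)=\sum(j-1)\mu_j$. Let $\cP_m$ be the set of partitions of $m$. We order it by dominance, and order tuples componentwise. An \emph{alphabet} $M$ is a sequence $(p_s[M])_{s\ge1}$ in a commutative $\mathbb Q$-algebra, and
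\[
s_\lambda[M]=\sum_\rho z_\rho^{-1}\chi^\lambda_\rho\prod_jp_{\rho_j}[M].
\]
The alphabet $M/(v-1)$ has power sums $p_s[M]/(v^s-1)$, and similarly for $(v-1)M$ and $(1-v)M$.

\subsection{Kloosterman sums over commutative algebras}

Put $A_{r,\rho}=\prod_j\F_{r\rho_j}$, and write $\Nm$ for the norm from such an algebra to $\F_r$. For $\br=(\rho^1,\dots,\rho^k)$ and $\bl=(\lambda^1,\dots,\lambda^k)$ in $\cP_m^k$, and $t\in\F_r^\times$, define
\[
\Kl_r(\br,t)=\sum_{\substack{u_i\in A_{r,\rho^i}^\times\\ \prod_i\Nm u_i=t}}\prod_{i=1}^k\phi_i(u_i),
\qquad
T_r(\bl,t)=-\sum_{\br\in\cP_m^k}\Kl_r(\br,t)\prod_{i=1}^k\frac{(-1)^{\ell(\rho^i)}\chi^{\lambda^i}_{\rho^i}}{z_{\rho^i}}.
\]
Here $u_i$ is regarded as an $\F$-linear automorphism of $A_{r,\rho^i}$. Both sums are invariant under $t\mapsto t^q$. For a character $\theta\in\dual r$, define an alphabet $M_{i,\theta}$ by
\[
p_s[M_{i,\theta}]=-\sum_{u\in\F_{rs}^\times}\phi_i(u)\theta(\Nm u).
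\]
Expanding in power sums gives
\begin{equation}\label{eq:mellin}
\prod_{i=1}^ks_{\lambda^i}[M_{i,\theta}]=-\sum_{t\in\F_r^\times}\theta(t)T_r(\bl,t).
\end{equation}

\subsection{Conjugacy classes and characters of $\GL_n(\F)$}

Grade $\cS$ by $\deg\tilde p_r(u)=r$, and give it the tensor product $\langle\ ,\ \rangle$ of the bilinear Hall pairings. With $q_\xi=q^{\deg\xi}$, attach to $x\in\GL_n(\F)$ the elements
\[
\Ht_x=\prod_{[\xi]}\Ht_{\mu(\xi)}(X_\xi;q_\xi),
\qquad
\tilde P_x=\prod_{[\xi]}q_\xi^{-\mathfrak n(\mu(\xi))}P_{\mu(\xi)}(X_\xi;q_\xi^{-1}).
\]
Here $\Ht_\mu(X;v)=v^{\mathfrak n(\mu)}\sum_\lambda K_{\lambda\mu}(v^{-1})s_\lambda(X)$. As $x$ runs over conjugacy classes, these are dual bases of $\cS$. The characteristic map $\ch$ sends the indicator function of the class of $x$ to $\tilde P_x$. Hence every class function $F$ satisfies $F(x)=\langle\ch F,\Ht_x\rangle$.

By \cite[III.2, III.4]{Mac}, we have $\Ht_\mu[(1-v)X;v]=(-1)^{|\mu|}v^{\mathfrak n(\mu)+|\mu|}\,\omega Q_\mu(X;v^{-1})$, where $\omega s_\tau=s_{\tau'}$. Therefore
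\begin{equation}\label{eq:HL}
\Ht_\mu[(1-v)X;v]=(-1)^{|\mu|}v^{\mathfrak n(\mu)+|\mu|}\sum_{\tau\ge\mu'}b_{\mu\tau}(v^{-1})s_\tau(X),
\end{equation}
for integer polynomials $b_{\mu\tau}$ whose constant term is $1$ if $\tau=\mu'$ and $0$ otherwise.

For $\theta\in\dual r$ define an alphabet $Y_\theta$ in $\cS$ by
\[
p_s[Y_\theta]=-\sum_{u\in\F_{rs}^\times}\theta(\Nm u)\tilde p_{rs}(u).
\]
Call $\theta$ \emph{regular} if its Frobenius orbit $[\theta]$ has $r$ elements, and then put $\deg\theta=r$ and $q_\theta=q^r$. We use Green's theorem in the form given in \cite[IV.4, IV.6]{Mac}. The irreducible characters $\chi_\eta$ of $\GL_n(\F)$ are indexed by partition-valued functions $\eta$ on the regular orbits with $\sum_{[\theta]}\deg\theta\,|\eta(\theta)|=n$, and
\begin{equation}\label{eq:green}
\ch\chi_\eta=(-1)^n\prod_{[\theta]}s_{\eta(\theta)}[Y_\theta],
\qquad
\frac{\chi_\eta(1)}{|\GL_n(\F)|}=q^{-\binom n2}\prod_{[\theta]}s_{\eta(\theta)}\Big[\frac1{q_\theta-1}\Big].
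\end{equation}
Our $p_s[Y_\theta]$ is $(-1)^{rs}$ times Macdonald's, which accounts for the sign. The second identity is the hook formula, since $s_\lambda[1/(v-1)]=v^{\mathfrak n(\lambda')}/\prod_h(v^h-1)$, where $h$ runs over the hook lengths of $\lambda$.

\subsection{Non-abelian Gauss sums}

The next proposition takes the place of Kondo's theorem, which is the case where $\phi_i$ is linear. For the trivial character, compare \cite[Section 3]{GR}.

\begin{proposition}\label{prop:gauss}
We have
\[
\mathrm G(\chi_\eta,\phi_i):=\frac1{\chi_\eta(1)}\sum_{g\in\GL_n(\F)}\phi_i(g)\chi_\eta(g)
=(-1)^nq^{\binom n2}\prod_{[\theta]}\frac{s_{\eta(\theta)}[M_{i,\theta}/(q_\theta-1)]}{s_{\eta(\theta)}[1/(q_\theta-1)]}.
\]
\end{proposition}

\begin{proof}
Consider the homomorphism $\cS\to\C$ with $\tilde p_r(u)\mapsto\phi_i(u)/(q^r-1)$. It specializes $X_\xi$ to $(cq_\xi^{-1},cq_\xi^{-2},\dots)$, where $c$ is the value of $\phi_i$ at the minimal polynomial of $\xi$. By \cite[III.2, Example 1, and IV (2.7)]{Mac}, it sends $\tilde P_x$ to $\phi_i(x)$ divided by the order of the centralizer of $x$. So it sends $\ch\chi_\eta$ to $|\GL_n(\F)|^{-1}\sum_g\phi_i(g)\chi_\eta(g)$. It also sends $Y_\theta$ to $M_{i,\theta}/(q_\theta-1)$. Now apply \eqref{eq:green}.
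\end{proof}

\subsection{Roots of star-shaped graphs}

Consider tuples $\gamma=(\nu^0,\dots,\nu^k)$ of finitely supported integer sequences with a common sum $m$, the \emph{size} of $\gamma$. For tuples $\gamma$ and $\tilde\gamma$ of sizes $m$ and $\tilde m$, put
\[
(\gamma,\tilde\gamma)=\sum_{i=0}^k\nu^i\cdot\tilde\nu^i-(k-1)m\tilde m,
\qquad
\varepsilon(\gamma)=1-(\gamma,\gamma).
\]
This is the root lattice of the star-shaped graph with $k+1$ arbitrarily long legs. The central simple root has all $\nu^i=(1,0,\dots)$. The other simple roots have one component $(0,\dots,0,-1,1,0,\dots)$ and all other components zero. In particular, the Weyl group contains the permutations of the entries of each $\nu^i$, so all non-negative tuples of size $1$ are roots. The integer $\varepsilon(\gamma)$ is odd. It equals $-1$ for real roots and is positive for imaginary roots. Moreover
\begin{equation}\label{eq:eps}
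\varepsilon(\gamma+\tilde\gamma)=\varepsilon(\gamma)+\varepsilon(\tilde\gamma)-1-2(\gamma,\tilde\gamma).
\end{equation}

\begin{lemma}\label{lem:roots}
Let $\gamma$ and $\tilde\gamma$ be positive roots.
\begin{enumerate}
\item If both are imaginary, then $(\gamma,\tilde\gamma)\le0$, and $j\gamma$ is an imaginary root for all $j\ge1$.
\item If $(\gamma,\tilde\gamma)<0$, then $\gamma+\tilde\gamma$ is a root.
\item If $\bn>\bl$ in $\cP_m^{k+1}$ and $\bn$ is a root, then $\bl$ is a root and $\varepsilon(\bl)>\varepsilon(\bn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. By \cite[Theorem 5.4]{Kac}, the positive imaginary roots are the Weyl translates of the \emph{fundamental} vectors. These are the non-zero non-negative combinations of simple roots that have connected support and pair non-positively with every simple root. Translating $\gamma$ to a fundamental vector proves (1).

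If one of the two roots is real, (2) follows from the description of root strings \cite[Proposition 5.1]{Kac}. If both are imaginary, translate them simultaneously so that $\gamma+\tilde\gamma$ has minimal height. The sum then pairs non-positively with every simple root. Its support is connected, because the two supports are connected and $(\gamma,\tilde\gamma)\ne0$. So the sum is fundamental.

For (3), one passes from $\bn$ to $\bl$ by repeatedly moving a box from a part to another part that is smaller by at least $2$. Each move adds a positive real root whose pairing with the current tuple is at most $-2$. Apply (2) and \eqref{eq:eps}.
\end{proof}

\subsection{The series of Hausel, Letellier and Rodriguez-Villegas}

For alphabets $X_0,\dots,X_k$ and a variable $v$, put
\[
\Omega(v;X_0,\dots,X_k)=\sum_\lambda s_\lambda\Big[\frac1{v-1}\Big]^{1-k}\prod_{i=0}^ks_\lambda\Big[\frac{X_i}{v-1}\Big].
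\]
Let $\Psi_s$ be the operation $v\mapsto v^s$, $p_j[X_i]\mapsto p_{js}[X_i]$. Define $\mathbb H$ and its coefficients $c_\bl$ by
\begin{equation}\label{eq:H}
\log\Omega=\sum_{s\ge1}\frac1s\Psi_s\Big(\frac{\mathbb H}{(v-1)^2}\Big),
\qquad
\mathbb H=\sum_{m\ge1}\sum_{\bl\in\cP_m^{k+1}}c_\bl(v)\prod_{i=0}^ks_{\lambda^i}[X_i].
\end{equation}

\begin{theorem}[\cite{HLRV1,HLRV2,CB}]\label{thm:HLRV}
For $\bn\in\cP_m^{k+1}$, the coefficient of $\prod_im_{\nu^i}[X_i]$ in $\mathbb H$ is $v^{1-m-(\varepsilon(\bn)+1)/2}E_\bn(v)$, where $E_\bn\in\Z[v]$. The polynomial $E_\bn$ is monic of degree $\varepsilon(\bn)+1$ if $\bn$ is a root, and is zero otherwise.
\end{theorem}

To compare notation, multiply the term $\lambda$ of $\Omega$ by $v^{|\lambda|}$ and replace $\lambda$ by $\lambda'$. This gives the series $\Omega(\sqrt v,1/\sqrt v)$ of \cite{HLRV1} for the sphere with $k+1$ punctures. By \cite[Theorem 1.2.3]{HLRV1}, $E_\bn$ is then the $E$-polynomial of the generic character variety of type $\bn$, which is empty or smooth of dimension $\varepsilon(\bn)+1$. It is non-empty exactly when $\bn$ is a root \cite[Theorem 8.3]{CB}, and then it is connected \cite[Theorem 1.1.1]{HLRV2}.

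We need the following consequence. For the geometric meaning of the Schur coefficients, see \cite{Let}.

\begin{corollary}\label{cor:c}
We have $c_\bl\in\Z[v^{\pm1}]$, and $c_\bl=0$ unless $\bl$ is a root. For a root $\bl$ of size $m$,
\begin{equation}\label{eq:a}
\frac{c_\bl(v)}{v-1}=v^{\frac12-m}\sum_{l\ge0}a_{\bl,l}\,v^{(\varepsilon(\bl)-2l)/2},
\end{equation}
where $(a_{\bl,l})_l$ is a bounded sequence of integers and $a_{\bl,0}=1$. If $\bl$ is real, then $c_\bl=v^{1-m}$ and all $a_{\bl,l}$ equal $1$.
\end{corollary}

\begin{proof}
The function $s_\lambda-h_\lambda$ is an integer combination of the $h_\nu$ with $\nu>\lambda$. So $c_\bl$ is the monomial coefficient at $\bl$ plus an integer combination of those at roots $\bn>\bl$. By Lemma \ref{lem:roots}(3), such $\bn$ exist only if $\bl$ is an imaginary root, and they contribute terms of lower degree.
\end{proof}

\section{Formula for general elements}

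In this section we prove Theorems \ref{thm:elliptic} and \ref{thm:main}. We first compute the generating series of the sums, and then extract its coefficients.

When $\bl=(\lambda^0,\dots,\lambda^k)$, the symbol $T_r(\bl,t)$ refers to the last $k$ components. For $\rho\in\cP_m$ with $m\ge1$, and $t\in\F_r^\times$, define
\begin{equation}\label{eq:C}
C_r(\rho,t)=\frac{\prod_j(1-q^{r\rho_j})}{1-q^r}\sum_{\bl\in\cP_m^{k+1}}\chi^{\lambda^0}_\rho\,c_\bl(q^r)\,T_r(\bl,t).
\end{equation}
For $u=(u_j)\in A_{r,\rho}^\times$ put $p(u)=\prod_j\tilde p_{r\rho_j}(u_j)$. In the completion of $\cS$, set
\[
\cC=\sum_{r\ge1}\frac1r\sum_{\rho\ne\emptyset}\frac1{z_\rho}\sum_{u\in A_{r,\rho}^\times}C_r(\rho,\Nm u)\,p(u).
\]

\subsection{A character identity}

\begin{proposition}\label{prop:exp}
For every $x\in\GL_n(\F)$,
\[
\Kl(\phi,x)=(-1)^{(k-1)n}q^{(k-1)\binom n2}\langle\exp\cC,\Ht_x\rangle.
\]
\end{proposition}

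\begin{proof}
Let $K_n$ be the class function $(-1)^{(k-1)n}q^{-(k-1)\binom n2}\Kl(\phi,\cdot)$ on $\GL_n(\F)$, with $K_0=1$. We must show that $\sum_n\ch K_n=\exp\cC$. Fourier inversion gives
\[
\Kl(\phi,x)=\sum_\eta\frac{\chi_\eta(1)}{|\GL_n(\F)|}\,\overline{\chi_\eta(x)}\prod_{i=1}^k\mathrm G(\chi_\eta,\phi_i).
\]
Complex conjugation replaces $Y_\theta$ by $Y_{\theta^{-1}}$. By \eqref{eq:green} and Proposition \ref{prop:gauss},
\[
\sum_{n\ge0}\ch K_n=\prod_{[\theta]}\Omega\big(q_\theta;(q_\theta-1)Y_{\theta^{-1}},M_{1,\theta},\dots,M_{k,\theta}\big).
\]
Take logarithms and use \eqref{eq:H}. In the factor $[\theta]$, the operation $\Psi_s$ replaces $q_\theta$ by $q^r$ and $\theta$ by its lift to $\F_r^\times$ through the norm, where $r=s\deg\theta$. Every character of $\F_r^\times$ is the lift of a unique regular character, and $[\theta]$ has $\deg\theta$ elements. Hence
\begin{equation}\label{eq:log}
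\log\sum_{n\ge0}\ch K_n=\sum_{r\ge1}\sum_\bl\frac{c_\bl(q^r)}{r(q^r-1)^2}\sum_{\theta\in\dual r}s_{\lambda^0}[(q^r-1)Y_{\theta^{-1}}]\prod_{i=1}^ks_{\lambda^i}[M_{i,\theta}].
\end{equation}
By the definition of $Y_\theta$,
\[
s_{\lambda^0}[(q^r-1)Y_{\theta^{-1}}]=\sum_\rho\frac{\chi^{\lambda^0}_\rho}{z_\rho}\prod_j(1-q^{r\rho_j})\sum_{u\in A_{r,\rho}^\times}\theta^{-1}(\Nm u)\,p(u).
\]
By \eqref{eq:mellin} and orthogonality,
\[
\sum_{\theta\in\dual r}\theta^{-1}(\Nm u)\prod_{i=1}^ks_{\lambda^i}[M_{i,\theta}]=(1-q^r)\,T_r(\bl,\Nm u).
\]
Substituting these two identities turns the right side of \eqref{eq:log} into $\cC$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:elliptic}}

For Theorem \ref{thm:main} it remains to show that $\langle\exp\cC,p_I\rangle=\cW(p_I)$. This is an instance of the exponential formula. Consider pairs $(I,P)$ as in \eqref{eq:W}, and let $\operatorname{wt}(I,P)$ be the product occurring there. Call a pair \emph{connected} if its blocks form one $\sigma$-orbit.

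A connected pair with $r$ blocks, one of which is marked and called $B$, is determined up to unique isomorphism by $(B,\sigma^r|_B,u|_B)$. On $B=\{1,\dots,m\}$ there are $m!/z_\rho$ permutations of type $\rho$. For each of them, the possible maps $u|_B$ correspond to the elements $u\in A_{r,\rho}^\times$. Under this correspondence $p_I=p(u)$ and $\prod_{i\in B}u(i)=\Nm u$. Dividing by the $m!$ labellings and the $r$ markings, we see that $\cC$ is the sum of $\operatorname{wt}(I,P)\,p_I/|\operatorname{Aut}(I,P)|$ over isomorphism classes of connected pairs.

Every pair is uniquely a disjoint union of connected pairs, and $\operatorname{wt}(I,P)\,p_I$ is multiplicative. Summing over isomorphism classes, we get
\[
\exp\cC=\sum_{(I,P)}\frac{\operatorname{wt}(I,P)\,p_I}{|\operatorname{Aut}(I,P)|}=\sum_I\frac{\cW(p_I)\,p_I}{|\operatorname{Aut}I|}.
\]
The $p_I$ are orthogonal and $\langle p_I,p_I\rangle=|\operatorname{Aut}I|$. This proves Theorem \ref{thm:main}.

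If $x$ is regular semisimple, then $\Ht_x=p_I$, where $I$ is the set of eigenvalues of $x$. If $x$ is regular elliptic, then $\sigma$ is an $n$-cycle, and the partitions $P$ are the partitions into orbits of $\sigma^r$ for $r\mid n$. This proves Theorem \ref{thm:elliptic}. \qed

\subsection{Special cases}

Say that $\phi_i$ satisfies the \emph{Hasse--Davenport relation} if $p_s[M_{i,\theta}]=p_1[M_{i,\theta}]^s$ for all $s$ and $\theta$. This holds for $\alpha(\det g)\psi(\tr g^{\pm1})$, and for $\alpha(\det g)\beta(\det(1-g))$ when the character $\beta$ is non-trivial.

\begin{corollary}\label{cor:product}
If at least $k-1$ of the phases satisfy the Hasse--Davenport relation, then $\cW$ is the ring homomorphism $\tilde p_r(u)\mapsto C_r((1),u)$.
\end{corollary}

\begin{proof}
By \eqref{eq:mellin}, $T_r(\bl,\cdot)$ vanishes unless $k-1$ of the partitions $\lambda^1,\dots,\lambda^k$ equal $(m)$. In that case $(\bl,\bl)\ge2m$, so $\bl$ is a root only if $m=1$. Thus only singleton blocks contribute to \eqref{eq:W}.
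\end{proof}

For Zelingher's phases we have $C_{s\deg\xi}((1),\xi)=\sum_i\omega_{\xi,i}^s$, so the corollary gives \eqref{eq:zel}.

To see the first new term, take $n=k=2$. The only root in $\cP_2^3$ has all $\lambda^i=(1,1)$, and it is real. Let $S(t)=\sum\phi_1(P_1)\phi_2(P_2)$, summed over monic quadratic polynomials with $P_1(0)P_2(0)=t$. Then $T_1(\bl,t)=-S(t)$, and for $\xi_1\ne\xi_2$ in $\F^\times$ we find
\[
\Kl(\phi,\operatorname{diag}(\xi_1,\xi_2))=q\,\Kl(\phi,\xi_1)\Kl(\phi,\xi_2)+(q-1)S(\xi_1\xi_2).
\]

\section{Bounds for polynomial phases}

In this section $\phi_i(g)=\alpha_i(\det g)\psi(\tr f_i(g))$, with $d_i=\deg f_i\ge1$ prime to $q$. We first interpret $T_r$ by sheaves. We then define $e(x)$ and $N(x)$, and prove Theorems \ref{thm:bound} and \ref{thm:explicit}.

\subsection{The sheaves}

Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\C$.

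\begin{proposition}\label{prop:sheaf}
For $\bl\in\cP_m^k$ there is a lisse sheaf $\cK_\bl$ on $\Gm$ over $\F$, pure of weight $km-1$, whose trace function on $\F_r^\times$ is $T_r(\bl,\cdot)$ for all $r$. Its rank is
\[
m\Big(\sum_{i=1}^k\frac1{d_i}\Big)\prod_{i=1}^ks_{\lambda^i}(1^{d_i}).
\]
In particular, $\cK_\bl=0$ unless $\ell(\lambda^i)\le d_i$ for all $i\ge1$.
\end{proposition}

\begin{proof}
Let $\cL_i=\cL_{\alpha_i}\otimes\cL_{\psi(f_i)}$ be the rank one sheaf with trace function $\phi_i$. It is lisse on $\Gm$, tame at $0$ and totally wild at $\infty$. By \cite[Theorem 5.1]{Katz}, the convolution of two sheaves with these properties is concentrated in degree $1$ and again has these properties. If the factors are pure of weights $w$ and $w'$, it is pure of weight $w+w'+1$. Hence the direct image with compact supports of $\boxtimes_i\cL_i^{\boxtimes m}$ under multiplication $\Gm^{km}\to\Gm$ is a single such sheaf $\mathcal V$, placed in degree $km-1$ and pure of weight $km-1$.

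The group $\mathfrak S_m^k$ acts on $\mathcal V$ by permuting coordinates. Let $\sigma\in\mathfrak S_m^k$ have cycle types $\br$, and let $t\in\F_r^\times$. The trace formula, applied to the $\sigma$-twist of the fibre over $t$, gives $\tr(\sigma\Fr^r\mid\mathcal V_t)=(-1)^{km-1}\Kl_r(\br,t)$. Let $\cK_\bl$ be the multiplicity sheaf of $\boxtimes_i\chi^{(\lambda^i)'}$ in $\mathcal V$. It is a direct summand of $\mathcal V$. Since $\chi^{\lambda'}_\rho=(-1)^{m-\ell(\rho)}\chi^\lambda_\rho$, its trace function is $T_r(\bl,\cdot)$.

We read off the rank from weights, following the method of \cite[Chapter 7]{Katz}. Let $\mathcal F$ be lisse on $\Gm$, pure of weight $w$, tame at $0$ and totally wild at $\infty$. Its only compactly supported cohomology is $H^1_c(\mathcal F)$, and there is an exact sequence
\[
0\to\mathcal F^{I_0}\to H^1_c(\mathcal F)\to H^1(\mathbb P^1,j_*\mathcal F)\to0.
\]
The last term is pure of weight $w+1$. Each unipotent Jordan block of size $b$ in the monodromy at $0$ contributes one eigenvalue of weight $w+1-b$ to the first term \cite[1.8.4, 3.2.3]{Del}. Define the \emph{defect} of $\mathcal F$ as the sum, over the eigenvalues on $H^1_c(\mathcal F)$, of $w+1$ minus the weight. It equals the dimension of the unipotent part of $\mathcal F$ at $0$. The monodromy at $0$ is tame and quasi-unipotent. So, for sufficiently divisible $r$, the rank of $\mathcal F$ is the sum of the defects of $\mathcal F\otimes\cL_\theta$ over $\theta\in\dual r$.

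The alphabet $M_{i,\theta}$ consists of the $d_i$ eigenvalues on $H^1_c(\cL_i\otimes\cL_\theta)$, and the defects of the sheaves $\cL_i\otimes\cL_\theta$ sum to $1$. By \eqref{eq:mellin}, applied over all extensions of $\F_r$, the eigenvalues on $H^1_c(\cK_\bl\otimes\cL_\theta)$ are the monomials of $\prod_is_{\lambda^i}[M_{i,\theta}]$, counted with multiplicity. There are $D=\prod_is_{\lambda^i}(1^{d_i})$ of them. By symmetry, each element of $M_{i,\theta}$ occurs in them with total exponent $mD/d_i$. Summing the defects over $\theta$ gives $\sum_imD/d_i$.
\end{proof}

As with $T_r$, we write $\cK_\bl$ also for $\bl\in\cP_m^{k+1}$, ignoring $\lambda^0$.

\subsection{The exponent and the leading constant}\label{sec:exponent}

Let $\beta(m,d)$ be the partition of $m$ into $d$ non-negative parts that differ by at most $1$. It is the smallest partition of $m$ with at most $d$ parts. Its sum of squares is $\sq(m,d)$, and $s_{\beta(m,d)}(1^d)=\binom d{m\bmod d}$. For a vector $\bb$ of non-negative integers with sum $|\bb|=m\ge1$, put
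\begin{gather*}
\gamma(\bb)=\big(\bb,\beta(m,d_1),\dots,\beta(m,d_k)\big),\\
\varepsilon(\bb)=\varepsilon(\gamma(\bb))=1+(k-1)m^2-\sum_i\sq(m,d_i)-\bb\cdot\bb.
\end{gather*}
Call $\bb$ \emph{admissible} if $\gamma(\bb)$ is a root, and then call it \emph{real} or \emph{imaginary} according to the kind of root. These notions do not depend on the order of the entries of $\bb$. The sheaf $\cK_{\gamma(\bb)}$ has rank $R(m)$.

Given $x$, let $J$ be the set of pairs $(\xi,l)$, where $\xi\in\Fb$ is an eigenvalue and $1\le l\le\mu(\xi)_1$. Put $\pi_{(\xi,l)}=\mu(\xi)'_l$. Define
\begin{equation}\label{eq:delta}
\delta=\max\sum_\bb\Big(r_\bb\,(\varepsilon(\bb)+1)-\sq\big(r_\bb,R(|\bb|)\big)\Big).
\end{equation}
The maximum is over all decompositions $\pi=\sum r_\bb\bb$ into admissible vectors $\bb\in\Z_{\ge0}^J$, with integers $r_\bb\ge0$ such that $r_\bb\le R(|\bb|)$ for imaginary $\bb$. Decompositions exist, because unit vectors are real. Set
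\[
e(x)=\tfrac12\big((k-1)n^2+\pi\cdot\pi+\delta\big).
\]
Next, let $e_j[s_\lambda]$ denote the plethysm with the $j$-th elementary symmetric function, and put
\[
\Theta=\prod_{\lambda}\prod_l\Big(\sum_{j\ge0}w^{j(\varepsilon(\lambda)-2l)}e_j[s_\lambda]\Big)^{R(|\lambda|)}.
\]
Here $\lambda$ runs over admissible partitions. The index $l$ runs over $\Z_{\ge0}$ if $\lambda$ is real, and takes only the value $0$ if $\lambda$ is imaginary. We define $N(x)$ as the coefficient of $w^\delta$ in $\langle\Theta,\prod_\xi s_{\mu(\xi)'}\rangle$. This product is over all eigenvalues $\xi\in\Fb$, and is taken in a single ring of symmetric functions.

\subsection{Proof of Theorem \ref{thm:bound}}

\subsubsection{Reduction to Schur coefficients}

Let $Z$ be the image of $\exp\cC$ under the substitution $\tilde p_r(u)\mapsto\tilde p_r(u)/(1-q^r)$. By \eqref{eq:C},
\begin{equation}\label{eq:logZ}
\log Z=\sum_{r\ge1}\sum_\bl\frac{c_\bl(q^r)}{r(1-q^r)}\sum_\rho\frac{\chi^{\lambda^0}_\rho}{z_\rho}\sum_{u\in A_{r,\rho}^\times}T_r(\bl,\Nm u)\,p(u).
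\end{equation}
The substitution is self-adjoint, and $\sum_\xi(\mathfrak n(\mu(\xi))+|\mu(\xi)|)=(\pi\cdot\pi+n)/2$, the sum being over all eigenvalues. So Proposition \ref{prop:exp} and \eqref{eq:HL} give
\begin{equation}\label{eq:schur}
\Kl(\phi,x)=\pm q^{(k-1)\binom n2+(\pi\cdot\pi+n)/2}\Big(Z_{\mu'}+\sum_{\tau\ge\mu'}O(q^{-1})Z_\tau\Big).
\end{equation}
Here $\tau$ runs over families of partitions $\tau(\xi)\ge\mu(\xi)'$ that are constant on Frobenius orbits, and $Z_\tau=\langle Z,\prod_{[\xi]}s_{\tau(\xi)}(X_\xi)\rangle$.

\subsubsection{The series as a supertrace}

Let $Y=\C^J$, with basis $(e_{\xi,l})$, and let $Y_\xi$ be the span of the $e_{\xi,l}$ with $\xi$ fixed. This grading by $\Fb^\times$ extends multiplicatively to tensor powers and to the Schur functors $\mathbb S^\lambda Y$. It is preserved by $G=\prod_\xi\GL(Y_\xi)$. Define $\Phi e_{\xi^q,l}=e_{\xi,l}$. For a root $\bl\in\cP_m^{k+1}$, consider the $G$-module
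\[
U_\bl=\bigoplus_{t\in\Fb^\times}(\mathbb S^{\lambda^0}Y)_t\otimes\cK_{\bl,t}.
\]
Since $\cK_\bl$ is defined over $\F$, there are Frobenius maps $\cK_{\bl,t^q}\to\cK_{\bl,t}$. Multiply them by $q^{-(km-1)/2}$ and tensor them with $\Phi$. This gives an operator on $U_\bl$, again written $\Phi$. By purity, all its eigenvalues have absolute value $1$.

Choose one eigenvalue $\xi$ in each orbit. Let $z\in G$ act on the chosen spaces $Y_\xi$ diagonally, with variable entries $y_{\xi,l}$, and trivially on the other spaces. Specialize $X_\xi$ to $(y_{\xi,l})_l$, and to zero on orbits that contain no eigenvalue. This does not affect the coefficients $Z_\tau$ in \eqref{eq:schur}, because $\tau(\xi)$ has at most $\mu(\xi)_1$ parts.

We now have $\tilde p_r(u)=\tr((\Phi z)^r\mid Y_u)$ for $u\in\F_r^\times$. Let $\sigma\in\mathfrak S_m$ have type $\rho$, and let $t\in\F_r^\times$. The summands $Y_{u_1}\otimes\dots\otimes Y_{u_m}$ of $(Y^{\otimes m})_t$ preserved by $\sigma(\Phi z)^r$ correspond to the elements $u\in A_{r,\rho}^\times$ of norm $t$. The trace on such a summand is $p(u)$. Hence the sum over $\rho$ and $u$ in \eqref{eq:logZ} equals $q^{r(km-1)/2}\tr((\Phi z)^r\mid U_\bl)$. Inserting \eqref{eq:a}, we obtain
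\begin{equation}\label{eq:det}
Z=\prod_{\bl}\prod_{l\ge0}\det\big(1-q^{((k-2)m+\varepsilon(\bl)-2l)/2}\,\Phi z\mid U_\bl\big)^{a_{\bl,l}},
\end{equation}
where $\bl$ runs over the roots in $\cP_m^{k+1}$ for all $m\ge1$.

For each pair $(\bl,l)$ take $|a_{\bl,l}|$ copies of $U_\bl$. Give them the \emph{energy} $\varepsilon(\bl)-2l$, and declare them odd if $a_{\bl,l}>0$ and even otherwise. Let $U$ be the direct sum of all these copies, and put
\[
V={\textstyle\bigwedge}(U^{\mathrm{odd}})\otimes\operatorname{Sym}(U^{\mathrm{even}}).
\]
Let $V_h$ be the part of $V$ of degree $n$ in $Y$ and total energy $h$. It vanishes for large $h$. Since the $a_{\bl,l}$ are bounded, $\dim V_h$ grows at most polynomially in $|h|$. Both statements hold with constants depending only on $n$ and the $d_i$. By \eqref{eq:det}, the part of $Z$ of degree $n$ is the absolutely convergent sum
\[
q^{(k-2)n/2}\sum_hq^{h/2}\str(\Phi z\mid V_h),
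\]
where $\str$ is the trace on the even part minus the trace on the odd part.

Decompose $V_h$ into isotypic components for the irreducible $G$-modules $\bigotimes_\xi\mathbb S^{\tau(\xi)}Y_\xi$. The operator $\Phi$ permutes the components, so only families $\tau$ that are constant on orbits contribute to the trace. On such an irreducible module, $\Phi$ permutes the tensor factors. It fixes the highest weight vector, and $\Phi z$ has trace $\prod_{[\xi]}s_{\tau(\xi)}(X_\xi)$. Writing $V_h^\tau$ for the space of highest weight vectors of weight $\tau$ in $V_h$, we conclude that
\begin{equation}\label{eq:Ztau}
Z_\tau=q^{(k-2)n/2}\sum_hq^{h/2}\str(\Phi\mid V_h^\tau).
\end{equation}

\subsubsection{The largest energy}

In each copy of each $U_\bl$, choose a basis of eigenvectors for the diagonal torus of $G$. Call its elements \emph{letters}. The non-zero monomials in the letters form a basis of $V$, up to sign. The \emph{content} of a letter or monomial is its weight in $\Z_{\ge0}^J$ for this torus.

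Suppose that $U_\bl$ contains a letter of content $\bb$, and let $\bb^+$ be the decreasing rearrangement of $\bb$. Then $\lambda^0\ge\bb^+$, and $\ell(\lambda^i)\le d_i$ for $i\ge1$. Thus $\bl\ge\gamma(\bb^+)$. Lemma \ref{lem:roots}(3), Corollary \ref{cor:c} and Proposition \ref{prop:sheaf} now give the following.
\begin{itemize}
\item[(i)] Letters of content $\bb$ exist exactly when $\bb$ is admissible. Their energy is at most $\varepsilon(\bb)$. Exactly $R(|\bb|)$ of them have energy $\varepsilon(\bb)$, and these are odd.
\item[(ii)] If $\bb$ is real, all letters of content $\bb$ are odd, and there are $R(|\bb|)$ of them in each of the energies $-1,-3,-5,\dots$.
\end{itemize}
Call a letter of content $\bb$ \emph{leading} if $\bb$ is real or if its energy is $\varepsilon(\bb)$.

\begin{lemma}\label{lem:top}
The largest energy of a non-zero monomial of content $\pi$ is $\delta$. Every such monomial of energy $\delta$ consists of leading letters and has the parity of $\delta$.
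\end{lemma}

\begin{proof}
Take a monomial of content $\pi$ and largest energy, and suppose that it has a non-leading factor, of content $\bb$. Then $\bb$ is imaginary, and the factor has energy at most $\varepsilon(\bb)-2$.

Suppose first that no other factor has content in $\Z\bb$. Replacing our factor by a leading letter of content $\bb$ gives a non-zero monomial of larger energy, a contradiction.

Otherwise, choose another factor of content $j\bb$ with $j\ge1$ maximal. By Lemma \ref{lem:roots}(1) and (3), both $j\bb$ and $(j+1)\bb$ are imaginary. The partitions $\beta(m,d)$ minimize the sum of squares, so \eqref{eq:eps} and Lemma \ref{lem:roots}(1) give
\[
\varepsilon((j+1)\bb)\ge\varepsilon\big(\gamma(j\bb)+\gamma(\bb)\big)\ge\varepsilon(j\bb)+\varepsilon(\bb)-1.
\]
Replace the two factors by one leading letter of content $(j+1)\bb$. By the maximality of $j$, this letter is not among the remaining factors, so the new monomial is non-zero. Its energy is larger, again a contradiction.

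Thus all factors are leading. In particular they are odd, and therefore distinct. By (i) and (ii), the largest total energy of $r_\bb$ distinct leading letters of content $\bb$ is the summand in \eqref{eq:delta}, and for imaginary $\bb$ we must have $r_\bb\le R(|\bb|)$. So the largest energy is $\delta$. Finally, every letter has odd energy, so the number of factors is congruent to $\delta$ modulo $2$.
\end{proof}

\subsubsection{End of the proof}

If $\tau\ge\mu'$, then $\pi$ is a weight of the irreducible $G$-module of highest weight $\tau$. By Lemma \ref{lem:top}, $V_h^\tau=0$ for $h>\delta$, and the space $H=V_\delta^{\mu'}$ has a single parity. Substituting \eqref{eq:Ztau} in \eqref{eq:schur} gives the case $r=1$ of
\begin{equation}\label{eq:asymp}
\Kl^{(r)}(\phi,x)=\pm q^{re(x)}\big(\tr(\Phi^r\mid H)+O(q^{-r/2})\big).
\end{equation}
Replacing $\F$ by $\F_r$ leaves all the spaces unchanged and replaces $\Phi$ by $\Phi^r$. So \eqref{eq:asymp} holds for all $r$. The eigenvalues of $\Phi$ lie on the unit circle, and their $r$-th powers are simultaneously arbitrarily close to $1$ for infinitely many $r$. This proves both displayed assertions of the theorem with $\dim H$ in place of $N(x)$.

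Let $U^0\subset U$ be the sum of the copies indexed by $(\gamma(\lambda),l)$, with $\lambda$ and $l$ as in the definition of $\Theta$. Then $\bigwedge U^0$ is a $G$-submodule of $V$ with graded character $\Theta$, and it contains all leading letters. By Lemma \ref{lem:top}, it contains $H$. Hence $\dim H$ is the multiplicity of $\bigotimes_\xi\mathbb S^{\mu(\xi)'}Y_\xi$ in the part of $\bigwedge U^0$ of energy $\delta$, which is $N(x)$.

If $x$ is semisimple, then $G$ is a torus. So $H$ is spanned by all monomials of content $\pi$ and energy $\delta$, and $H\ne0$. \qed

\subsection{Explicit exponents}

We first treat $\kappa=0$, say $(d_1,\dots,d_k)=(2,2,1,\dots,1)$. If $\bl\in\cP_m^{k+1}$ and $\cK_\bl\ne0$, then
\[
(\bl,\bl)=\lambda^0\cdot\lambda^0+\lambda^1\cdot\lambda^1+\lambda^2\cdot\lambda^2-m^2\ge m.
\]
So only two such $\bl$ can be roots: the one of size $1$, and the one of size $2$ with $\lambda^0=\lambda^1=\lambda^2=(1,1)$. The latter is a real root, being the sum of two roots of size $1$ with pairing $-1$. Denote the two sheaves by $\cK_1$ and $\cK_2$. They have weights $k-1$ and $2k-1$, and ranks $4k-4$ and $2k-2$.

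\begin{proposition}\label{prop:quadratic}
Let $\kappa=0$. Let $x$ be regular, with distinct eigenvalues $\xi_1,\dots,\xi_s\in\F$ of multiplicities $b_1,\dots,b_s$. Let $\Gamma$ be the largest number of edges of a multigraph on $\{1,\dots,s\}$ in which every edge has multiplicity at most $2k-2$ and the vertex $j$ has degree at most $b_j$. Loops are allowed and add $2$ to the degree. Then
\[
0<\limsup_{r\to\infty}q^{-r((k-1)n^2+\Gamma)/2}\,|\Kl^{(r)}(\phi,x)|<\infty.
\]
\end{proposition}

\begin{proof}
We have $\Ht_{(b)}=h_b$. So $\langle\exp\cC,\Ht_x\rangle$ is the coefficient of $\prod_jy_j^{b_j}$ in $\exp\cC$, once each $X_{\xi_j}$ is specialized to a single variable $y_j$ and all other variables to zero. If $T_r$ denotes the trace function of $\cK_2$, then \eqref{eq:C} gives $C_r((1,1),t)=(q^{-r}-1)T_r(t)$ and $C_r((2),t)=-(q^{-r}+1)T_r(t)$. Hence $\exp\cC$ specializes to
\[
\frac{\prod_{i\le j}\det(1-y_iy_j\Fr\mid\cK_{2,\xi_i\xi_j})}
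{\prod_j\det(1-y_j\Fr\mid\cK_{1,\xi_j})\prod_{i<j}\det(1-q^{-1}y_iy_j\Fr\mid\cK_{2,\xi_i\xi_j})}.
\]
Expand the required coefficient in the eigenvalues. A term that uses $a$ eigenvalues from the numerator and $a'$ from the last product has sign $(-1)^a$ and absolute value $q^{((k-1)n+a-a')/2}$. The largest terms have $a=\Gamma$ and $a'=0$, so they all have the same sign. Over $\F_r$ the eigenvalues and $q$ are raised to the $r$-th power, and we conclude as after \eqref{eq:asymp}.
\end{proof}

For a single Jordan block, $\Gamma=\min(\lfloor n/2\rfloor,2k-2)$. Comparing with Theorem \ref{thm:explicit}(2), we see that $N(x)=0$ for such a block when $n\ge4k-2$. So the last assertion of Theorem \ref{thm:bound} does not extend to all $x$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(1) As in Corollary \ref{cor:product}, only unit vectors are admissible. So $\delta=-\sum_j\sq(\pi_j,R(1))$. By the dual Cauchy identity, $\langle\Theta,\prod_\xi s_{\mu(\xi)'}\rangle=\prod_\xi s_{\mu(\xi)}(A)$, where the list $A$ consists of $R(1)$ copies of $w^{-1}$, then $R(1)$ copies of $w^{-3}$, and so on. Filling the $i$-th row of each $\mu(\xi)$ with the $i$-th entry of $A$ gives the monomial $w^\delta$. Hence $N(x)\ge1$.

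(2) Here $\pi=(1,\dots,1)$. The admissible vectors that can occur in \eqref{eq:delta} have one or two entries equal to $1$ and all others zero, and they are real. Hence $\delta=-\lceil n/2\rceil$.

(3) Let $\pi=\bb_1+\dots+\bb_s$ with $s\ge2$ and all $\bb_a$ admissible, and put $m_a=|\bb_a|$. We claim that
\[
\bb_1\cdot(\pi-\bb_1)<\kappa m_1(n-m_1).
\]
If $x$ is regular, the left side is zero. Otherwise $\pi_{\max}=\max_j\pi_j$, which is the largest dimension of an eigenspace, is less than $\kappa n$. Write the entries of $\bb_1$ as $u_j\pi_j$ with $0\le u_j\le1$. By concavity,
\[
\bb_1\cdot(\pi-\bb_1)\le\pi_{\max}\sum_j\pi_ju_j(1-u_j)\le\pi_{\max}\frac{m_1(n-m_1)}n,
\]
and the claim follows. So $\bb_1\cdot\bb_a<\kappa m_1m_a$ for some $a\ge2$.

Permute the first $d_i$ entries of the $i$-th component of $\gamma(\bb_a)$, for $1\le i\le k$, in all possible ways. The resulting roots have average pairing $\bb_1\cdot\bb_a-\kappa m_1m_a<0$ with $\gamma(\bb_1)$. So one of them has negative pairing with $\gamma(\bb_1)$. By Lemma \ref{lem:roots}(2) and (3) and by \eqref{eq:eps}, the vector $\bb_1+\bb_a$ is admissible and
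\[
\varepsilon(\bb_1+\bb_a)\ge\varepsilon(\bb_1)+\varepsilon(\bb_a)+1.
\]
Iterating, we find that $\pi$ is admissible and that $\varepsilon(\pi)\ge\sum_a\varepsilon(\bb_a)+s-1$ for every decomposition. Therefore $\delta=\varepsilon(\pi)$, which gives the stated value of $e(x)$. The monomials of content $\pi$ and energy $\delta$ are the $R(n)$ letters of energy $\varepsilon(\pi)$ in (i). They are highest weight vectors for $G$, because $\pi$ is an extremal weight of $\mathbb S^{\pi^+}Y$ and is dominant for $G$. Hence $N(x)=R(n)$.

(4) Here $\pi\cdot\pi=n$. If $\kappa<0$, then (1) gives $2e(x)=(k-1)n^2$. If $\kappa>0$, the decomposition into unit vectors in the proof of (3) gives $\delta\ge-1$. So $2e(x)\ge(k-1)n^2+n-1$, while $N(x)>0$. If $\kappa=0$, pass to a field containing the eigenvalues of $x$ and apply Proposition \ref{prop:quadratic}, noting that $\Gamma\ge1$ for $n\ge2$.
\end{proof}

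\begin{thebibliography}{99}

\bibitem{CZ} O.~Carmon and E.~Zelingher, \emph{On Ginzburg--Kaplan gamma factors and Bessel--Speh functions for finite general linear groups}, arXiv:2406.14262.

\bibitem{CB} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES \textbf{100} (2004), 171--207.

\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{EST} M.~Erd\'elyi, W.~Sawin and \'A.~T\'oth, \emph{The purity locus of matrix Kloosterman sums}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{ET} M.~Erd\'elyi and \'A.~T\'oth, \emph{Matrix Kloosterman sums}, Algebra Number Theory \textbf{18} (2024); arXiv:2109.00762.

\bibitem{GR} O.~Gorodetsky and B.~Rodgers, \emph{Traces of powers of matrices over finite fields}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1909.03666.

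\bibitem{GLT} X.~Guo, C.~Lin and C.~Tang, \emph{Matrix Kloosterman sums and product-trace estimates for semisimple algebras}, arXiv:2607.23275.

\bibitem{HLRV1} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011), 323--400.

\bibitem{HLRV2} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. \textbf{234} (2013), 85--128.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Katz} N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton University Press, 1988.

\bibitem{Kondo} T.~Kondo, \emph{On Gaussian sums attached to the general linear groups over finite fields}, J. Math. Soc. Japan \textbf{15} (1963), 244--255.

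\bibitem{LL} G.~Laumon and E.~Letellier, \emph{Notes on a conjecture of Braverman--Kazhdan}, arXiv:1906.07476.

\bibitem{Let} E.~Letellier, \emph{Character varieties with Zariski closures of $\GL_n$-conjugacy classes at punctures}, Selecta Math. \textbf{21} (2015), 293--344.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Sco} T.~Scognamiglio, \emph{Cohomology of non-generic character stacks}, arXiv:2310.01306.

\bibitem{Wan} D.~Wan, \emph{Higher Kloosterman sums in finite semi-simple algebras}, arXiv:2611.37138.

\bibitem{Z1} E.~Zelingher, \emph{On matrix Kloosterman sums and Hall--Littlewood polynomials}, Trans. Amer. Math. Soc. \textbf{378} (2025); arXiv:2312.13121.

\bibitem{Z2} E.~Zelingher, \emph{On exotic matrix exponential sums and Bessel--Speh functions}, arXiv:2507.06394.

\end{thebibliography}
\end{document}
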